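# Star products on singular symplectic quotients: existence and a counterexample

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a compact Lie group act on a symplectic manifold in a Hamiltonian fashion. Herbig, in work with Bordemann and Pflaum, constructed a continuous star product on the singular reduced space when the moment map generates the vanishing ideal of its zero fibre and is a complete intersection. We remove the second hypothesis and weaken the first. We also show that neither is needed if the complexified local models of the quotient are normal, which covers all torus actions and all $SU(2)$-actions. Some hypothesis is necessary, however. We exhibit a unitary representation of $SU(2)\times SU(3)\times U(1)$ whose symplectic quotient has no star product at all. It also disproves the conjecture of Herbig, Schwarz and Seaton that complexified symplectic quotients have symplectic singularities and are graded Gorenstein.

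## 1. Introduction

Let $G$ be a compact Lie group acting on a symplectic manifold $M$ with equivariant moment map $J$, and put $Z=J^{-1}(0)$. Even if $0$ is a singular value, the reduced space $M_0=Z/G$ carries a Poisson algebra $C^\infty(M_0)$ [ACG, SL]. We ask whether this algebra can be deformed into a star product.

Quantum reduction in the regular case was carried out in [Fed98, BHW], and orbifolds were quantized in [Pfl]. The main theorem of Herbig's thesis [Her], see also [BHP], gives a continuous star product on $M_0$ for connected $G$ under two assumptions:

1. the *generating hypothesis*: the components of $J$ generate the vanishing ideal of $Z$;
2. the *complete intersection hypothesis*: the Koszul complex on $J$ is acyclic.

Herbig, Iyengar and Pflaum [HIP] analysed these for linear torus actions and recorded as an open problem whether 2. can be dropped. Herbig and Schwarz [HS] showed that 1. and 2. together hold exactly when all symplectic slice representations are $1$-large. We know of no general existence theorem that goes further.

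We work with either of the following conditions, and $G$ need not be connected.

- **(IG)** Every *invariant* smooth function vanishing on $Z$ lies in the ideal generated by the components of $J$.
- **(N)** For every symplectic slice representation at a point of $Z$, the algebra of polynomial functions on its symplectic quotient is normal.

Our results are as follows.

- Under (IG) there is a continuous star product on $M_0$ (Theorem 3.3). Since 1. implies (IG), this solves the problem of [HIP].
- Under (N) there is a continuous star product on $M_0$ (Theorem 4.3). By [HSS], this applies to every Hamiltonian action of $SU(2)$, and of every $G$ whose identity component is a torus.
- There is a unitary representation $V=\mathbb C^{23}$ of $SU(2)\times SU(3)\times U(1)$ whose reduced space has no star product, continuous or not (Theorem 5.5).

So the statement one would most like, that every reduced space can be quantized, is false, and it can fail only at non-normal local models. Conjecture 1.2 of [HSS] predicts in particular that (N) always holds. Our example disproves it.

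Non-quantizable Poisson algebras were first found by Mathieu [Mat]. Non-normal complex Hamiltonian reductions are also known [KP], but for a definition of the quotient that differs from the one relevant here; see the discussion in [HSS]. We do not obtain a condition that is both necessary and sufficient for quantizability.

**How to read this paper.** Section 3 keeps the prolongation map and the formula for the reduced product from [BHW, Her], but replaces the Koszul resolution by deformed point evaluations. Section 4 builds on Section 3. The counterexample in Section 5 needs only Section 2 and the appendix. All functions are complex valued.

## 2. Preparatory material

### 2.1 Hamiltonian reduction

Put $\mathcal A=C^\infty(M)^G$, and let $I\subset\mathcal A$ be the ideal of functions vanishing on $Z$. Then $C^\infty(M_0)=\mathcal A/I$, and we write $\operatorname{res}$ for the projection. Let $J_a$ be the components of $J$ in a basis of $\mathfrak g$. Let $I_J\subset I$ consist of the sums $\sum_aF^aJ_a$ with $F:M\to\mathfrak g\otimes\mathbb C$ smooth and equivariant. By averaging, (IG) says that $I=I_J$.

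We use two facts from [SL].

- Let $z\in Z$ have isotropy group $K$, and write $\mathfrak g=\mathfrak k\oplus\mathfrak m$ invariantly. There is a unitary $K$-module $V$, the *symplectic slice*, such that near $Gz$
$$M=G\times_K(\mathfrak m^*\times V),\qquad J[g,\eta,v]=\operatorname{Ad}^*_g(\eta+J_V(v)).\tag{2.1}$$
Here $J_V$ is the quadratic moment map. We call $J_V^{-1}(0)$ the *shell*. Near $[z]$, the space $M_0$ and its Poisson algebra are those of $V_0=J_V^{-1}(0)/K$.
- Each connected component of $M_0$ has an open, dense, connected orbit type stratum. Its isotropy groups are called *principal*.

By (2.1), $Z$ is locally analytic. The extension theorem [BS, Theorem 0.2.1], a partition of unity and averaging therefore give a continuous linear *prolongation map*
$$\operatorname{prol}:C^\infty(M_0)\to\mathcal A,\qquad \operatorname{res}\operatorname{prol}=\mathrm{id},\qquad \operatorname{prol}1=1.$$

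For a unitary $K$-module $V$ put $V_{\mathbb C}=V\otimes_{\mathbb R}\mathbb C$. Let $A(V,K)$ be the graded Poisson algebra obtained by restricting $\mathbb C[V_{\mathbb C}]^K$ to the shell. Condition (N) refers to these algebras.

The principal stratum of $V_0$ is a connected analytic manifold. Hence a nonzero element of $A(V,K)$ is nonzero on a dense subset of $V_0$, and $A(V,K)$ is a domain. Its dimension is $\dim_{\mathbb R}V_0$.

Fix real homogeneous generators $\sigma=(\sigma_1,\dots,\sigma_r)$ of the invariants. Every smooth invariant on $V$ has the form $\phi\circ\sigma$ with $\phi$ smooth [Schw].

The shell is a cone. So if a smooth function vanishes on it, each homogeneous Taylor term does too. With Borel's lemma we obtain, for $x=[z]\in M_0$, a surjective Poisson homomorphism
$$\theta_x:C^\infty(M_0)\to\hat A(V,K)=\prod_dA(V,K)_d.\tag{2.2}$$

### 2.2 Deformation quantization

A *formal deformation* of a Poisson algebra $R$ is a $\nu$-adically complete, $\nu$-torsion free associative $\mathbb C[[\nu]]$-algebra $R_\nu$ with $R_\nu/\nu R_\nu=R$, such that $\nu^{-1}[\ ,\ ]$ induces the bracket. Equivalently, it is a product $\sum_i\nu^i\mu_i$ on $R[[\nu]]$. For $R=C^\infty(M_0)$ we call it a *star product*. It is *continuous* if all $\mu_i$ are continuous in the Fréchet topology.

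Let $\star$ be the Fedosov product [Fed94] on $M$ built from an invariant symplectic connection and a series $\Omega=O(\nu)$ of invariant closed two-forms. It is differential and $G$-invariant. If $df=i_{X_M}(\omega+\Omega)$ for some $X\in\mathfrak g$, then $\nu^{-1}[f,\ ]_\star=X_M$ [MN, Section 3].

Let $(\mathcal W,\circ)$ be the formal Weyl algebra of $T_zM$, in which linear forms have degree $1$ and $\nu$ has degree $2$. The Fedosov–Taylor series at $z$ is a $G_z$-equivariant homomorphism
$$\tau_z:(C^\infty(M)[[\nu]],\star)\to(\mathcal W,\circ)$$
with dense image. The value of $\tau_zf$ at the origin is $f(z)$, and its term of degree one is $df_0(z)$. Each homogeneous term depends on finitely many derivatives at $z$ of finitely many coefficients $f_i$.

## 3. Quantum reduction without the Koszul resolution

### 3.1 Deformed point evaluations

The next lemma rules out an anomaly in the quantum constraints. The correction to $J$ in its proof is the familiar half-form shift.

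**Lemma 3.1.** *There are an invariant differential star product $\star$ on $M$ and an equivariant map $\mathbf J=J+O(\nu):\mathfrak g\to C^\infty(M)[[\nu]]$ with $\nu^{-1}[\mathbf J(X),\ ]_\star=X_M$, having the following property. For each $z\in Z$ there is a $\mathbb C[[\nu]]$-linear map $\varepsilon_z:C^\infty(M)[[\nu]]\to\mathbb C[[\nu]]$ such that*

1. *$\varepsilon_z(f)\equiv f_0(z)\bmod\nu$;*
2. *each coefficient of $\varepsilon_z(f)$ depends on finitely many derivatives at $z$ of finitely many $f_i$;*
3. *$\varepsilon_z(f\star\mathbf J(X))=0$ for all $f$ and $X$.*

**Proof.** Choose an invariant compatible almost complex structure, and an invariant connection $\nabla$ on $\det_{\mathbb C}TM$. The functions $\kappa(X)=\mathcal L_X-\nabla_{X_M}$ depend equivariantly on $X$. They satisfy $d\kappa(X)=i_{X_M}\varpi$, where $\varpi$ is the curvature up to sign. For a constant $c$ to be chosen, take
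$$\Omega=c\nu\varpi,\qquad \mathbf J=J+c\nu\kappa .$$
Then $\nu^{-1}[\mathbf J(X),\ ]_\star=X_M$, and equivariance gives $[\mathbf J(X),\mathbf J(Y)]_\star=\nu\mathbf J([X,Y])$.

Fix $z\in Z$ and write $T_zM=\mathfrak m\oplus\mathfrak m^*\oplus V$ as in (2.1). Let $q^a,p_a$ be linear Darboux coordinates on $\mathfrak m\oplus\mathfrak m^*$ with $p_a=dJ_a(z)$. Let $w_i$ be unitary coordinates on $V$. Put $j_X=\tau_z\mathbf J(X)$.

An element $Y\in\mathfrak k$ acts on $T_zM$ with a quadratic Hamiltonian
$$Q_Y=\sum\alpha^a_b\,q^bp_a+\sum\beta_{ik}\,\bar w_iw_k,\qquad\operatorname{tr}\alpha=0.$$
Since $\tau_z$ is equivariant with dense image, $j_Y-Q_Y$ is central. So it equals its value $c\nu\kappa(Y)(z)$ at the origin.

Up to a fixed sign, $\kappa(Y)(z)=\operatorname{tr}_{\mathbb C}(Y|T_zM)=\operatorname{tr}_{\mathbb C}(Y|V)$. Replacing the products in $Q_Y$ by $\circ$ changes $Q_Y$ by a universal multiple of $\nu\operatorname{tr}_{\mathbb C}(Y|V)$. Hence one choice of $c$, independent of $z$, gives
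$$j_Y=\sum\alpha^a_b\,q^b\circ p_a+\sum\beta_{ik}\,\bar w_i\circ w_k\qquad(Y\in\mathfrak k).$$
In particular $j_Y$ lies in the right ideal $\mathcal R=\sum q^b\circ\mathcal W+\sum\bar w_i\circ\mathcal W$.

Let $j^\delta$ denote the ordered monomials in the $j_a$, where $a$ runs through a basis of $\mathfrak m$. Since $j_a$ has leading term $p_a$, the elements
$$q^\lambda\circ\bar w^\mu\circ w^\gamma\circ j^\delta$$
form a topological $\mathbb C[[\nu]]$-basis of $\mathcal W$. Let $\varepsilon$ be the coefficient of the basis element $1$, and put $\varepsilon_z=\varepsilon\tau_z$. Properties 1 and 2 follow by counting degrees.

The $q^b$ and $\bar w_i$ commute with each other, so $\varepsilon(\mathcal R)=0$. For property 3 it therefore suffices to show that $\varepsilon(w^\gamma\circ j^\delta\circ j_X)=0$. By the Poincaré–Birkhoff–Witt theorem, $j^\delta\circ j_X$ is a $\mathbb C[\nu]$-combination of *nonempty* products
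$$j_{Y_1}\circ\dots\circ j_{Y_n}\circ j^{\delta'},\qquad Y_i\in\mathfrak k .$$
Modulo $\mathcal R$ we have $w^\gamma\circ j_Y\equiv[w^\gamma,j_Y]$, which is $\nu$ times a polynomial in $w$ without constant term. So, modulo $\mathcal R$, we obtain only basis elements $w^{\gamma'}\circ j^{\delta'}$ with $\gamma'\neq0$ or $\delta'\ne0$. These are killed by $\varepsilon$. ∎

### 3.2 The reduced star product

We fix $\star$, $\mathbf J$ and the $\varepsilon_z$ as in Lemma 3.1.

**Proposition 3.2.** *Let $\mathbf I$ be a two-sided ideal of $(\mathcal A[[\nu]],\star)$ that is killed by $\varepsilon_z$ for all $z$ in a dense subset of $Z$. Assume that*
$$\mathcal A[[\nu]]=\operatorname{prol}\big(C^\infty(M_0)[[\nu]]\big)+\mathbf I.\tag{3.1}$$
*Then the sum is direct. If $\mathbf{res}:\mathcal A[[\nu]]\to C^\infty(M_0)[[\nu]]$ is the resulting projection, then*
$$f*g=\mathbf{res}(\operatorname{prol}f\star\operatorname{prol}g)$$
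*is a continuous star product on $M_0$.*

**Proof.** Give $\mathcal A[[\nu]]$ the product Fréchet topology. The common kernel $\mathbf I'$ of the given $\varepsilon_z$ is closed and contains $\mathbf I$.

If $g=\nu^kg_k+\cdots$, then $\varepsilon_z(\operatorname{prol}g)=\nu^kg_k(z)+\cdots$. By density, $\mathbf I'$ meets the image of $\operatorname{prol}$ trivially. So (3.1) is direct and $\mathbf I=\mathbf I'$. Both summands are closed, hence $\mathbf{res}$ is continuous by the closed graph theorem.

Property 1 shows that $f_0\in I$ for all $f\in\mathbf I$. Therefore $\mathbf{res}\equiv\operatorname{res}\bmod\nu$. The product $*$ is that of the algebra $\mathcal A[[\nu]]/\mathbf I$, so it is associative and deforms the reduced Poisson structure. ∎

**Theorem 3.3.** *If (IG) holds, then $M_0$ admits a continuous star product.*

**Proof.** Let $\mathbf I_J\subset\mathcal A[[\nu]]$ consist of the sums $\sum_aF^a\star\mathbf J_a$, where $F$ is a formal series of equivariant maps. Invariant functions commute with the $\mathbf J_a$, so $\mathbf I_J$ is a two-sided ideal. Every $\varepsilon_z$ kills it.

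Let $f\in\mathcal A[[\nu]]$. By (IG) we can write $f_0-\operatorname{prol}\operatorname{res}f_0=\sum F^aJ_a$ with $F$ equivariant. Then
$$f-\operatorname{prol}\operatorname{res}f_0-\sum F^a\star\mathbf J_a\in\nu\mathcal A[[\nu]].$$
Iterating gives (3.1) for $\mathbf I_J$, and Proposition 3.2 applies. ∎

**Remark 3.4.** Under the generating hypothesis the theorem also holds for real valued functions. Indeed, the slice at a principal point is then a trivial representation. Otherwise a linear form on a nontrivial summand would give a function vanishing on $Z$ whose differential is not a combination of the $dJ_a$. At these points the proof of Lemma 3.1 works with $c=0$.

## 4. Normal symplectic quotients

### 4.1 Removing the principal isotropy group

**Lemma 4.1.** *Assume (N), and let $M_0$ be connected. Then there is a Hamiltonian $L$-manifold $M'$ satisfying (N) such that the compact group $L$ acts freely on a dense subset of the zero fibre, and $C^\infty(M_0)\cong C^\infty(M'_0)$ as Fréchet Poisson algebras.*

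**Proof.** First consider a unitary $K$-module $V$ with $A=A(V,K)$ normal. Let $H$ be a principal isotropy group of the shell, and put $N=N_K(H)$. The shell of $(V^H,N/H)$ is the intersection of $V^H$ with the shell of $V$.

The Luna–Richardson theorem [LR] gives $V^H/\!/N_{\mathbb C}\cong V/\!/K_{\mathbb C}$. By Kempf–Ness [KN], these are the two real symplectic quotients. So $(V^H)_0\to V_0$ is a homeomorphism. In particular, the points with isotropy group exactly $H$ are dense in the shell of $V^H$, and $A$ embeds in $A'=A(V^H,N/H)$.

By [Lun], the morphism $V_{\mathbb C}^H/\!/N_{\mathbb C}\to V_{\mathbb C}/\!/K_{\mathbb C}$ is finite, and it is one-to-one over the stratum of type $H_{\mathbb C}$. That stratum is open in the image and contains the real principal points. Hence $A\subset A'$ is a finite birational extension, and normality gives $A=A'$. By [Schw], $C^\infty(V_0)=C^\infty((V^H)_0)$.

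Now let $H\subset G$ be a principal isotropy group for $Z$. Put $L=N_G(H)/H$, and let $Z'$ be the closure of $\{z\in Z:G_z=H\}$.

Take $z\in Z'$, with $K$ and $V$ as in (2.1). The $N_G(H)$-orbits in $(G/K)^H$ are open. It follows that $H$ is principal for the slice $V$, and that near $z$
$$M^H=N_G(H)\times_{N_K(H)}\big((\mathfrak m^*)^H\times V^H\big).$$
This is the model (2.1) for a Hamiltonian $L$-action with slice $V^H$, whose moment map is the restriction of $J$. Let $M'\subset M^H$ be the union of these neighbourhoods. By the linear case, its zero fibre is $Z'$, it satisfies (N), and $Z'/L\to M_0$ is a local isomorphism on smooth functions.

This map is onto, because $GZ'$ is closed and dense in $Z$. To see that it is injective, let $z,gz\in Z'$. Then $H$ and $g^{-1}Hg$ are both principal for the slice at $z$, so they are conjugate in $G_z$. Hence $g\in N_G(H)G_z$.

Restriction to $M'$ is continuous, so it induces an isomorphism of Fréchet algebras. It preserves brackets, since Hamiltonian vector fields of invariants are tangent to $M^H$. ∎

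### 4.2 A division lemma

**Lemma 4.2.** *Let $M=V$ be a unitary $K$-module such that $A=A(V,K)$ is normal and $K$ acts freely on a dense subset of the shell. Then there are invariant polynomials $h_1,h_2$ such that*

1. *$h_iI\subset I_J$ for $i=1,2$;*
2. *$h_1\ne0$ on a dense subset of $V_0$;*
3. *if $h_2^nu_1=h_1^nu_2$ in $C^\infty(V_0)$, then $u_1\in h_1^nC^\infty(V_0)$.*

**Proof.** Write $R=\mathbb C[V_{\mathbb C}]^K$ and $A=R/P$. Let $P_J\subset P$ be the invariant part of the polynomial ideal $(J)$. Put $X=\operatorname{Spec}A\subset Y=\operatorname{Spec}R/P_J$.

The space $Y$ is a complex symplectic reduction. Its orbit type strata form a finite partition into connected symplectic manifolds, compatible with the bracket [May, Theorem 1.4]. Since $P$ is a Poisson ideal, $X$ is a union of strata.

Along the open part corresponding to free closed orbits, the complexified moment map is a submersion. There the scheme $Y$ is smooth of dimension $\dim_{\mathbb R}V-2\dim K=\dim X$. So $P/P_J$ vanishes at the points of $X$ in this part, which form a nonempty open subset of $X$. The rest of $X$ has codimension at least two, because all strata have even dimension.

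Thus the annihilator of $P/P_J$ maps onto an ideal of $A$ that has height at least two or is the unit ideal. As $A$ is normal, this annihilator contains $h_1,h_2$ such that $h_1\neq0$ in $A$ and multiplication by $h_2$ is injective on $A/h_1A$. The same then holds for $h_1^n,h_2^n$. This proves 2.

To pass to smooth functions, let $x\in V_0$ have slice $(V',K')$, and let $\hat A_x$ be the completion of $A$ at $x$. The map (2.2) induces a homomorphism $\hat A_x\to\hat A(V',K')$, which sends the Taylor series of $\phi$ at $\sigma(x)$ to $\theta_x(\phi\circ\sigma)$. So it is surjective. Both rings have dimension $\dim_{\mathbb R}V_0$, and $\hat A_x$ is a domain because $A$ is normal. Hence it is an isomorphism, and we regard $\theta_x$ as a map to $\hat A_x$.

We claim that for every ideal $\mathfrak b\supset P$ of $R$ and every $f\in\mathcal A$,
$$\theta_x(\operatorname{res}f)\in\mathfrak b\hat A_x\ \text{ for all }x\in V_0\quad\Longrightarrow\quad f\in\mathfrak b\mathcal A.\tag{4.1}$$
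Indeed, write $f=\phi\circ\sigma$. At each point of the shell, the Taylor series of $f$ lies in the formal ideal generated by $\mathfrak b$. Off the shell this is trivially true, since $|J|^2\in\mathfrak b$. By Malgrange's theorem [Mal, Ch. VI, §1], a smooth function lies in an ideal generated by finitely many polynomials as soon as all its Taylor series do. Averaging gives (4.1).

Taking $\mathfrak b=P$ gives $I=P\mathcal A$, which proves 1. In the situation of 3, flatness of $\hat A_x$ over $A$ gives $\theta_x(u_1)\in h_1^n\hat A_x$ for all $x$. Now take $\mathfrak b=P+Rh_1^n$. ∎

### 4.3 Extending the star product over the singularities

**Theorem 4.3.** *If (N) holds, then $M_0$ admits a continuous star product.*

**Proof.** We treat the components of $M_0$ separately. By Lemma 4.1 we may assume that the open set $U\subset M$ on which $G$ acts freely meets $Z$ in a dense subset.

On $U$ the moment map is a submersion, so (IG) holds there. By the proof of Theorem 3.3,
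$$\mathcal Q=C^\infty(U)^G[[\nu]]/\mathbf I_J(U)$$
is a formal deformation of $C^\infty(U_0)$, where $U_0=(U\cap Z)/G$. Let $\varrho:\mathcal A[[\nu]]\to\mathcal Q$ be the restriction homomorphism. Its kernel $\mathbf I$ is killed by $\varepsilon_z$ for $z\in U\cap Z$. By Proposition 3.2 it remains to prove (3.1).

*Claim.* Suppose that $\varrho(f)\in\nu^n\mathcal Q$, and let $g\in C^\infty(U_0)$ be the class of $\nu^{-n}\varrho(f)$ modulo $\nu$. Then $g$ extends to an element of $C^\infty(M_0)$.

Granting this, we subtract $\nu^n\operatorname{prol}g$ from $f$ and repeat with $n+1$. Starting from $n=0$, this yields (3.1).

To prove the claim, let $h\in\mathcal A$ satisfy $hI\subset I_J$. If $n\geq1$, then $f_0\in I$ by density. So $hf_0=\sum F^aJ_a$ with $F$ equivariant, and
$$h\star f-\sum F^a\star\mathbf J_a=\nu f'$$
for some $f'\in\mathcal A[[\nu]]$. We have $\nu\varrho(f')=\varrho(h)\varrho(f)$. Thus $f'$ satisfies the hypothesis of the claim with $(n-1,hg)$ in place of $(n,g)$. After $n$ steps we find that $h^ng$ extends to an element of $C^\infty(M_0)$.

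Fix $x\in M_0$ and apply Lemma 4.2 to its slice. Using (2.1) and an invariant cutoff, regard $h_1,h_2$ as elements of $\mathcal A$. They still satisfy $h_iI\subset I_J$. Indeed, a function $k(\eta,v)$ differs from $k(0,v)$ by a combination of the components of $\eta$, and these are components of $J$ on $\mathfrak m^*\times V$.

Let $u_i\in C^\infty(M_0)$ extend $h_i^ng$. By density, $h_2^nu_1=h_1^nu_2$. Lemma 4.2 gives $u_1=h_1^nu$ near $x$ with $u$ smooth, and then $u=g$ on $U_0$ near $x$. These local extensions are unique, so they glue. ∎

**Corollary 4.4.** *If the identity component of $G$ is a torus, or if $G=SU(2)$, then the reduced space of every Hamiltonian $G$-manifold admits a continuous star product.*

**Proof.** Each isotropy group $K$ is $SU(2)$ or has a torus as its identity component. For these groups every $A(V,K)$ is normal [HSS, Theorems 1.3 and 1.4]. ∎

## 5. A symplectic quotient without star products

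### 5.1 An obstruction

We use Gabber's theorem [Gab, Theorem II] in the following form. Let $S_\nu$ be a formal deformation of a Noetherian Poisson $\mathbb C$-algebra $S$, and let $N$ be a finitely generated $S_\nu$-module without $\nu$-torsion. Then the radical of $\operatorname{Ann}_S(N/\nu N)$ is closed under the Poisson bracket.

The first step of the next proof adapts Schlessinger's depth argument [Schl] to noncommutative deformations.

**Proposition 5.1.** *Let $R\subset S$ be a finite extension of Noetherian Poisson $\mathbb C$-algebras, with conductor $\mathfrak c=\{s\in S:Ss\subset R\}$. Assume that $\mathfrak c$ contains an $S$-regular sequence $f_1,f_2,f_3$. If $R$ has a formal deformation, then the radical of $\mathfrak c$ in $S$ is closed under the Poisson bracket.*

**Proof.** *Step 1: the deformation extends to $S$.* Put $R_n=R_\nu/\nu^nR_\nu$. Inner derivations of $R_n$ are nilpotent. So for $f\in R$ the lifts of the powers of $f$ form an Ore set. The localization $R_n[f^{-1}]$ is flat over $\mathbb C[\nu]/(\nu^n)$ and reduces to $R[f^{-1}]$.

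Consider the Čech complexes
$$C_n:\quad\bigoplus_iR_n[f_i^{-1}]\to\bigoplus_{i<j}R_n[(f_if_j)^{-1}]\to R_n[(f_1f_2f_3)^{-1}].$$
Since $R[f_i^{-1}]=S[f_i^{-1}]$ and the sequence is regular, $H^0(C_1)=S$ and $H^1(C_1)=0$. The exact sequences $0\to C_1\to C_{n+1}\to C_n\to0$ give exact sequences
$$0\to S\xrightarrow{\nu^n}H^0(C_{n+1})\to H^0(C_n)\to0.$$
Hence the algebra $S_\nu=\varprojlim H^0(C_n)$ is complete and torsion free, with $S_\nu/\nu S_\nu=S$. The natural map $R_\nu\to S_\nu$ reduces to the inclusion. The bracket induced on $S$ is the given one, because the two agree on $R$ and $S\subset R[f_1^{-1}]$.

It follows that $R_\nu\subset S_\nu$, that $Q=S_\nu/R_\nu$ has no $\nu$-torsion, and that $Q/\nu Q=S/R$. By completeness, $R_\nu$ is Noetherian and $S_\nu$ is a finite $R_\nu$-module on both sides.

*Step 2: the conductor deforms up to radical.* Consider the left ideal
$$\mathcal C=\{s\in S_\nu:S_\nu s\subset R_\nu\}$$
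of $S_\nu$, and put $N=S_\nu/\mathcal C$. The image $\bar{\mathcal C}$ of $\mathcal C$ in $S$ is contained in $\mathfrak c$.

Write $S_\nu=\sum_{i=1}^kR_\nu s_i$. The map $s\mapsto(s_is)_i$ embeds $N$ in $Q^k$ as a right $R_\nu$-module. In particular $N$ has no $\nu$-torsion.

The ascending chain of submodules $\{y\in Q^k:\nu^ly\in N\}$ stabilizes. So $N\cap\nu^lQ^k\subset\nu N$ for some $l$. If $\tilde f\in R_\nu$ lifts $f\in\mathfrak c$, then $Q\tilde f\subset\nu Q$, and hence $N\tilde f^{\,l}\subset\nu N$. Applied to the class of $1$, this says that $f^l\in\bar{\mathcal C}$.

Thus $\mathfrak c$ and $\bar{\mathcal C}=\operatorname{Ann}_S(N/\nu N)$ have the same radical, and Gabber's theorem applies. ∎

### 5.2 The representation and its shell

Write $S^d$ for the $d$-th symmetric power of the standard $SU(2)$-module $\mathbb C^2$. Let $e_\pm\in\mathbb C^2$ be unit eigenvectors of $\mathsf h=\operatorname{diag}(1,-1)$ with eigenvalues $\pm1$. Put
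$$W=S^4\oplus\mathbb Cw_1\oplus\mathbb Cw_2,$$
where $w_1,w_2$ are invariant unit vectors. Let $b_4,b_2,w_0\in S^4$ be unit vectors of weights $4,2,0$. The zero weight space $W_0$ has basis $w_0,w_1,w_2$.

We let $G=SU(2)\times SU(3)\times U(1)$ act on
$$V=\operatorname{Hom}(\mathbb C^3,W)\oplus\mathbb C^2\cong\mathbb C^{23},\qquad(k,g,\zeta)(a,v)=(\zeta^2kag^{-1},\ \zeta^{-1}kv).\tag{5.1}$$
Writing $a$ as a triple of columns, consider the subspace
$$E=\big\{\big((t_1b_4,\ t_2b_2,\ x),\ se_-\big):\ t_1,t_2,s\in\mathbb C,\ x=x_0w_0+x_1w_1+x_2w_2\big\}.$$
It is the fixed space of the circle $\big(\operatorname{diag}(\tau,\tau^{-1}),\operatorname{diag}(\tau^2,1,\tau^{-2}),\tau^{-1}\big)$.

**Lemma 5.2.** *The shell is $Z=G\cdot Z_E$, where $Z_E\subset E$ is given by*
$$|t_1|^2=|t_2|^2=|x|^2=\tfrac16|s|^2.\tag{5.2}$$

**Proof.** Put $\rho=\frac13|a|^2$. The equations $J=0$ read
$$a^*a=\rho\cdot\mathrm{id},\qquad|v|^2=6\rho,\qquad\operatorname{tr}(aa^*X)+\langle Xv,v\rangle=0\quad(X\in\mathfrak{sl}_2).$$
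Points of $Z_E$ satisfy them, since $v$ and the columns of $a$ are weight vectors and $4+2+0-6=0$.

Conversely, let $(a,v)\in Z$ be nonzero. Using $SU(2)$ we may assume that $v\in\mathbb Ce_-$. We have $aa^*=\rho\Pi$ for an orthogonal projection $\Pi$ of rank three, and the equation for $X=\mathsf h$ gives $\operatorname{tr}(\Pi\mathsf h)=6$.

In a weight basis, the diagonal entries of $\Pi$ lie in $[0,1]$ and add up to $3$. The weights of $W$ are $4,2,0,0,0,-2,-4$. So the trace equals $6$ only if the image of $\Pi$ is spanned by $b_4$, $b_2$ and a vector in $W_0$. An element of $SU(3)$ now moves $(a,v)$ into $Z_E$. ∎

The diagonal maximal torus $T\subset G$ preserves $E$. Let $B$ be the quotient of $\mathbb C[E_{\mathbb C}]^T$ by the three quadrics (5.2). These are components of the moment map of $T$, so $B$ is a graded Poisson algebra.

A monomial is $T$-invariant exactly when its degrees in $(t_1,t_2,x,s)$, with conjugate variables counted negatively, are a multiple of $(1,1,1,6)$. Hence $B$ is generated by
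$$m_{ij}=x_i\bar x_j,\qquad p_i=t_1t_2s^6x_i,\qquad\bar p_i\qquad(0\le i,j\le2).$$
In $B$ we have $\rho=m_{00}+m_{11}+m_{22}$.

The ring $\mathbb C[E_{\mathbb C}]^T$ has dimension $9$ and is Cohen–Macaulay [Hoc]. The three quadrics form a regular sequence in the polynomial ring, and therefore also in the ring of invariants. So $B$ is Cohen–Macaulay of dimension $6$.

The quadrics also generate the ideal of $Z_E$. Indeed, $Z_E$ is stable under rotation of each of the six coordinates. A weight vector for this action is a monomial times a polynomial in the six squared moduli. On $Z_E$, the moduli $|x_0|^2,|x_1|^2,|x_2|^2$ take arbitrary positive values.

By Lemma 5.2, restriction to $E$ therefore embeds $A=A(V,G)$ in $B$. This embedding preserves brackets, since $E$ is the fixed space of a subgroup.

### 5.3 The conductor

Let $\mathfrak c$ be the conductor of $A\subset B$.

**Lemma 5.3.** *The extension $A\subset B$ is finite. The radical of $\mathfrak c$ in $B$ contains $\rho$, all $p_i,\bar p_i$, and $m_{0j},m_{j0}$ for $j=1,2$. Moreover, $\dim B/\mathfrak c\le2$.*

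**Proof.** By a *covariant* we mean a real polynomial map $V\to S^4$ that is $SU(2)$-equivariant and invariant under $SU(3)\times U(1)$. Let $C$ be the set of $c\in B$ such that some covariant restricts to $cw_0$ on $Z_E$. Clearly $AC\subset C$.

Identify $S^4$ with the traceless symmetric complex $3\times3$ matrices, so that $w_0$ is a multiple of $\operatorname{diag}(1,1,-2)$. Complex conjugation of matrices shows that $C$ is stable under conjugation. The trace and the traceless part of $yy'+y'y$ are equivariant bilinear maps, and both are nonzero at $(w_0,w_0)$. Therefore
$$C\cdot C\subset A\cap C.\tag{5.3}$$

We now exhibit elements of $A$ and $C$.

- On $E$ we have $aa^*w_j=\bar x_j\,x$ for $j=1,2$. Its components along $w_1,w_2$ give $m_{ij}\in A$ for $i,j\in\{1,2\}$. Since $\rho\in A$, also $m_{00}\in A$. Its component in $S^4$ gives $m_{0j}\in C$, and so $m_{j0}\in C$.
- Let $\jmath$ be the equivariant antilinear map of $\mathbb C^2$ with $\jmath e_-=e_+$. The covariant $v^2(\jmath v)^2$ restricts to $|s|^4e_-^2e_+^2$. So $\rho^2\in C$.
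- The map $\Lambda^3a\otimes v^6\in\Lambda^3W\otimes S^6$ is invariant under $SU(3)\times U(1)$. On $E$ it equals $\sum_ip_i\,(b_4\wedge b_2\wedge w_i)\otimes e_-^6$. The three vectors $b_4\wedge b_2\wedge w_i$ are independent highest weight vectors of weight $6$. So there are equivariant maps $\pi_i:\Lambda^3W\to S^6$ with $\pi_i(b_4\wedge b_2\wedge w_j)=\delta_{ij}e_+^6$. The fourth transvectant $S^6\otimes S^6\to S^4$ sends $e_+^6\otimes e_-^6$ to a nonzero multiple of $e_+^2e_-^2$. Hence $p_i\in C$, and so $\bar p_i\in C$.

Every generator of $B$ thus lies in $A$ or in $C$. By (5.3), $B=A+C$, the extension is finite, $C$ is an ideal of $B$, and $C^2\subset\mathfrak c$. This proves the assertion about the radical.

Finally, $m_{00}^2=m_{00}\rho-m_{01}m_{10}-m_{02}m_{20}$, so $m_{00}$ also lies in the radical. The reduced quotient is therefore generated by $m_{11},m_{12},m_{21},m_{22}$. These form a matrix with trace and determinant zero, so the dimension is at most two. ∎

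**Lemma 5.4.** *For every $n\geq0$ we have $m_{12}^n\,m_{02}\notin A$.*

**Proof.** On $E_{\mathbb C}$ the barred coordinates are independent of the unbarred ones. Consider the line $\gamma(\epsilon)$ given by
$$x=(\epsilon,1,0),\qquad\bar x=(0,0,1),\qquad t_i=\bar t_i=s=\bar s=0.$$
The quadrics (5.2) vanish on it, so evaluation along $\gamma$ is defined on $B$. It sends $m_{12}^nm_{02}$ to $\epsilon$.

The point $\gamma(0)\in V_{\mathbb C}$ is fixed by $SU(2)$, and $\gamma'(0)$ lies in a submodule isomorphic to $S^4$. For an invariant polynomial $f$, the linear form $df_{\gamma(0)}$ is $SU(2)$-invariant and so kills $\gamma'(0)$. Hence every element of $A$ has vanishing derivative along $\gamma$ at $\epsilon=0$, whereas $m_{12}^nm_{02}$ has derivative $1$. ∎

**Theorem 5.5.** *Let $V$ be the unitary $G$-module (5.1).*

1. *The Poisson algebra $C^\infty(V_0)$ has no formal deformation. The same holds for the reduced space of any Hamiltonian manifold in which $(V,G)$ occurs as a symplectic slice at a point of the zero fibre, for instance the compact manifold $\mathbb P(V\oplus\mathbb C)$.*
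2. *Neither $A=A(V,G)$ nor its completion $\hat A$ has a formal deformation.*
3. *The algebra $A$ is neither normal nor Cohen–Macaulay. In particular, Conjecture 1.2 of [HSS] is false.*

**Proof.** The ring $B$ is graded and Cohen–Macaulay of dimension $6$, and $\dim B/\mathfrak c\le2$. By Lemma 5.4 the homogeneous ideal $\mathfrak c$ is proper. So it contains a $B$-regular sequence of length three.

By Lemma 5.3, $m_{02}$ and $m_{10}$ lie in the radical of $\mathfrak c$. Their bracket is
$$\{m_{02},m_{10}\}=\{x_0\bar x_2,\ x_1\bar x_0\}=\{x_0,\bar x_0\}\,m_{12},$$
a nonzero multiple of $m_{12}$. By Lemma 5.4, no power of $m_{12}$ lies in $\mathfrak c$. Proposition 5.1 shows that $A$ has no formal deformation.

The same argument applies to $\hat A\subset\hat B$. Its conductor contains $\mathfrak c$, and the sequence remains regular by flatness. The homogeneous elements $m_{12}^nm_{02}$ do not lie in $\hat A$. This proves 2.

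Statement 1 follows from 2 and Proposition A.2. For $\mathbb P(V\oplus\mathbb C)$ we normalize the moment map to vanish at the fixed point $[0:1]$.

Since $\mathfrak c$ contains a non-zero-divisor of $B$, the finite extension $A\subsetneq B$ is birational. So $A$ is not normal. Moreover, $\operatorname{Spec}A$ and $\operatorname{Spec}B$ agree outside a closed set of codimension at least four. If $A$ were Cohen–Macaulay, regular functions would extend across this set and we would have $A=B$.

Symplectic singularities are normal, and Gorenstein rings are Cohen–Macaulay. So both parts of the conjecture fail. ∎

## Appendix A. Auxiliary material

We show that a star product, even a discontinuous or nonlocal one, descends to formal power series at any point.

**Lemma A.1.** *Let $F$ be a Poisson ideal in a Poisson algebra $R$. Assume that any finitely many elements of $F$ lie in $eF$ for some non-zero-divisor $e\in F$ of $R$. If $R$ has a formal deformation, then so does $R/F$.*

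**Proof.** The multiplication map $F\otimes_RF\to F$ is onto. It is also injective: if $\sum b_ic_i=0$ and $b_i=eb_i'$, then $\sum b_i'c_i=0$, and so
$$\sum b_i\otimes c_i=e\otimes\sum b_i'c_i=0.$$

Let $\sum\nu^i\mu_i$ be the deformed product. Suppose that for $i<n$ the map $\mu_i$ takes values in $F$ whenever one of its arguments lies in $F$. Write $\bar\mu$ for $\mu_n$ modulo $F$. If one of $a,b,c$ lies in $F$, associativity in order $n$ gives
$$a\bar\mu(b,c)-\bar\mu(ab,c)+\bar\mu(a,bc)-\bar\mu(a,b)c=0.\tag{A.1}$$

Taking $a,c\in F$ shows that $\bar\mu$ is $R$-balanced on $F\times F$. So there is a linear map $D:F\to R/F$ with $D(bc)=\bar\mu(b,c)$ for $b,c\in F$. Taking $b,c\in F$, and then $a,b\in F$, in (A.1) yields
$$\bar\mu(r,f)=\bar\mu(f,r)=D(rf)-rD(f)\qquad(r\in R,\ f\in F).$$

Lift $D$ to a linear map $R\to R$. The equivalence $\mathrm{id}+\nu^nD$ leaves the lower orders unchanged and replaces $\mu_n(a,b)$ by
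$$\mu_n(a,b)+aD(b)+D(a)b-D(ab).$$
This lies in $F$ whenever $a$ or $b$ does.

The composite of these equivalences converges $\nu$-adically. For the resulting product, $F[[\nu]]$ is a two-sided ideal, and the quotient is a formal deformation of $R/F$. ∎

**Proposition A.2.** *If $C^\infty(M_0)$ has a formal deformation, then so does $\hat A(V,K)$ for every symplectic slice $(V,K)$.*

**Proof.** Let $x\in M_0$ be the corresponding point. If $x$ is isolated, then $\hat A(V,K)=\mathbb C$ and there is nothing to prove. Otherwise we verify the hypothesis of Lemma A.1 for $F=\ker\theta_x$.

Let $f\in F$, and write $f=\phi\circ\sigma$ near $x$. Decompose the Taylor series of $\phi$ at $0$ into polynomials $\phi_d$ such that $\phi_d\circ\sigma$ is homogeneous of degree $d$. Since $f\in F$, each $\phi_d\circ\sigma$ vanishes on the shell.

Let $\chi$ be a cutoff function equal to $1$ near $0$. For rapidly decreasing $\epsilon_d$, Borel's series
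$$\psi(y)=\sum_d\chi(y/\epsilon_d)\,\phi_d(y)$$
is smooth and has the same Taylor series as $\phi$. Moreover, $\psi\circ\sigma$ vanishes on the shell. Replacing $\phi$ by $\phi-\psi$, we may assume that $\phi$ is flat at $0$.

By [Tou, Ch. V, Lemma 2.4], finitely many functions that are flat at $0$ can be written as $e_0\phi_i'$, where the $\phi_i'$ are flat at $0$, and $e_0$ is flat at $0$ and positive elsewhere. Extend $e_0\circ\sigma$ from a neighbourhood of $x$ to a function $e\in F$ that is positive on $M_0\setminus\{x\}$. Since $x$ is not isolated, $e$ is a non-zero-divisor. It is the required common factor. ∎
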